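\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\hv}{\hat{\upsilon}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Sharp Pairing and Asymptotic Completeness\\ for Exchange Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
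\maketitle

\begin{abstract}
We study the lattice model of two fermions and one boson analyzed by Bru, de Siqueira Pedra and Ramer dos Santos. We allow every boson mass, every on-site repulsion including the hard core, and every summable extended Hubbard repulsion. We give a necessary and sufficient condition for gapped dressed pairs and prove asymptotic completeness. For exchange interactions of finite range, we determine the exact decay rate of the pairs at almost every quasi-momentum and show that the Hamiltonian has purely absolutely continuous spectrum. The last property can fail for exponentially decaying interactions. The main tool is a Rellich-type theorem for summable potentials on $\Z^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exchange Interactions and Fermion Pairs}

\noindent\textbf{The model.} An exchange interaction converts two fermions into one boson and back. It can bind fermions that otherwise only repel each other, and it was proposed in \cite{BPP} as a pairing mechanism for cuprate superconductors. In the sector containing either two fermions or one boson, the Hamiltonian $H$ is a direct integral of fibers $A(k)$ over the total quasi-momentum $k$. A dressed pair is an eigenvector of $A(k)$.\medskip

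\noindent\textbf{Three questions.} When do pairs exist, and how large are they? Does every state split into free fermions and pairs at large times? Do the pairs move, or can their dispersion relation be flat? We address these questions in turn.

\subsection{Mathematical Results}

\noindent\textbf{Previous results.} Our starting point is the paper \cite{BPR} of Bru, de Siqueira Pedra and Ramer dos Santos. Their Theorem 3.1 assumes that the ratio $h_b$ of boson to fermion hopping is at most $1/2$. It gives an eigenvalue $\E(k)$ at the bottom of each fiber and, under non-degeneracy conditions, a uniform gap and exponential localization with some positive rate. They also construct two scattering channels and show that, for analytic couplings, the mass tensor exists either almost everywhere or nowhere. They do not exclude singular continuous spectrum or flat bands. We know of no later work on this model.\medskip

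\noindent\textbf{Pairing.} Theorem \ref{thm1} covers all $h_b\geq0$. It replaces $1/2$ by the exact critical value, which is strictly larger whenever the pair at $k=0$ is gapped. This part is elementary, and criteria of the same type are familiar for generalized Friedrichs models \cite{LDD,RD}. The theorem also excludes singular continuous spectrum in every fiber. For pairs of finite range and almost every $k$, it identifies the exact exponential decay and excludes embedded eigenvalues away from thresholds.\medskip

\noindent\textbf{Mobility and scattering.} Theorem \ref{thm2} shows that $H$ is purely absolutely continuous for every non-trivial exchange interaction of finite range. Gapped pairs then have a mass tensor almost everywhere. Theorem \ref{thm3} is asymptotic completeness, with no assumption beyond those defining the model.\medskip

\noindent\textbf{Methods and related work.} The repulsion is only summable, with no pointwise decay rate. This puts it outside the Mourre theory of \cite{BS}; for $\ell^p$ potentials in higher dimensions, see \cite{Taira}. Embedded eigenvalues on the square lattice were excluded for finitely supported potentials by Isozaki and Morioka \cite{IM}, and for rapidly decaying ones in \cite{AIM,LMT}. The closest result is due to Ganguly and Liu \cite{GL}. They use Carleman estimates and a recursion in one coordinate to treat the isotropic Laplacian on $\Z^2$, at non-critical energies, with potentials that are $O(|x|^{-1-\varepsilon})$. That class neither contains $\ell^1(\Z^2)$ nor is contained in it.

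Our Proposition \ref{rellich} treats $\ell^1$ potentials, anisotropic hopping and source terms. Its proof borrows two devices from inverse scattering: Faddeev's Green functions \cite{Fa} and the $\bar\partial$-equation that they generate, as in \cite{GN}. The passage from there to absence of singular continuous spectrum follows Agmon \cite{Ag}. Flat bands are excluded by complexifying the quasi-momentum, an idea of Thomas \cite{Th}; see \cite{FK} for partially periodic operators. Here the contradiction comes from a parity obstruction at infinity.

\subsection{Concluding Remarks and Structure of the Paper}

We do not decide whether a fiber can have eigenvalues at its thresholds for a set of $k$ of positive measure. None of our results depends on this. Section \ref{setup} defines the model, Section \ref{main} states the results and Section \ref{tech} proves them. Section \ref{app} lists the standard theorems that we use.

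\section{Setup of the Problem}\label{setup}

\subsection{Parameters}

We take the fermionic hopping amplitude $\epsilon>0$ of \cite{BPR} as the unit of energy. The other data are:
\begin{itemize}
\item a hopping ratio $h_b\in[0,\infty)$ and an on-site repulsion $\U\in[0,\infty]$;
\item a repulsion $\uu\in\ell^1(\Z^2)$ with $\uu\geq0$, and a real exchange strength $\upsilon\in\ell^1(\Z^2)$;
\item real pair profiles $\fp_1,\fp_2$ with $\sum_x e^{\alpha_0|x|}|\fp_j(x)|<\infty$ for some $\alpha_0>0$, where $\fp_2$ is supported in $(2\Z)^2$.
\end{itemize}
The four functions are invariant under $90^\circ$-rotations. We write $\hat f(q)\doteq\sum_x e^{iq\cdot x}f(x)$.

The relative position of the fermions ranges over $\Lambda\doteq\Z^2$ if $\U<\infty$, and over $\Lambda\doteq\Z^2\setminus\{0\}$ if $\U=\infty$. The potential on $\Lambda$ is $V\doteq\uu+\U\delta_0$, which means $V=\uu$ if $\U=\infty$. Functions on $\Lambda$ are extended by zero.

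\subsection{Fiber Decomposition of the Hamiltonian}

Let $S_1,S_2$ be the unit shifts on $\ell^2(\Z^2)$. For $k\in\T^2\doteq[-\pi,\pi)^2$ put $c_j\doteq\cos(k_j/2)\geq0$ and
\begin{align*}
K&\doteq c_1(S_1+S_1^*)+c_2(S_2+S_2^*), & T_k&\doteq4-K,\\
\omega(k)&\doteq2-\cos k_1-\cos k_2, & \fb(k)&\doteq h_b\,\omega(k),\\
\fd_k(x)&\doteq e^{ik\cdot x/2}\fp_1(x)+\fp_2(x)\quad(x\in\Lambda), & \fz(k)&\doteq4-2|c_1|-2|c_2|.
\end{align*}
Let $A_{1,1}(k)$ be the compression of $T_k$ to $\ell^2(\Lambda)$, plus $V$. The fibers act on $\mathcal H\doteq\ell^2(\Lambda)\oplus\C$, and the Hamiltonian acts on $\mathfrak H\doteq L^2(\T^2,\mathcal H)$:
\begin{equation}\label{fiber}
A(k)\doteq\begin{pmatrix}A_{1,1}(k)&\hv(k)\fd_k\\ \hv(k)\langle\fd_k,\cdot\,\rangle&\fb(k)\end{pmatrix},\qquad H\doteq\int_{\T^2}^{\oplus}A(k)\,\frac{dk}{(2\pi)^2}.
\end{equation}
For $\U<\infty$ this is \cite[Proposition 2.1]{BPR}, written in the relative position and conjugated by $e^{ik\cdot x/2}$. By the rank-one resolvent formula, the resolvents converge in norm, as $\U\to\infty$, to the resolvent for $\U=\infty$ extended by zero. So $\U=\infty$ is the hard-core limit of \cite{BPR}.

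Formula (\ref{fiber}) makes sense for $k\in\R^2$. Adding $2\pi$ to $k_j$ conjugates $A(k)$ by $(-1)^{x_j}$, so spectral quantities are periodic in $k$. They are also invariant under $90^\circ$-rotations of $k$. The \emph{thresholds} are the elements of $\Theta_k\doteq\{4\pm2c_1\pm2c_2\}$. Some statements use the following finite-range hypothesis:
\begin{equation}\tag{F}
\fp_1,\fp_2\text{ are finitely supported, and }\fd_k\neq0\text{ in }\ell^2(\Lambda)\text{ for some }k.
\end{equation}

\section{Main Results}\label{main}

Throughout this section, $h_b$, $\U$ and $\uu$ are arbitrary.

\subsection{Spectral Properties}

Since $A_{1,1}(k)\geq\fz(k)$, we can define $\fT(k,\lambda)\doteq\langle\fd_k,(A_{1,1}(k)-\lambda)^{-1}\fd_k\rangle$ for $\lambda<\fz(k)$. Put
\[
\tau(k)\doteq\sup_{\lambda<\fz(k)}\hv(k)^2\fT(k,\lambda)\in[0,\infty],\qquad h_c\doteq\inf_{k\in\T^2\setminus\{0\}}\frac{\fz(k)+\tau(k)}{\omega(k)}.
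\]
These quantities do not depend on $h_b$. Let $\mathcal P$ be the set of $k$ such that $A(k)$ has spectrum below $\fz(k)$.

\begin{theorem}[Spectral properties of the fibers]\label{thm1}\mbox{}
\begin{enumerate}
\item[i.)] Spectral type: For every $k$, $\sigma_{\rm ess}(A(k))=[\fz(k),8-\fz(k)]$ and $A(k)$ has no singular continuous spectrum. Eigenvectors with eigenvalue outside $\Theta_k$ decay exponentially.

\item[ii.)] Pairing: $k\in\mathcal P$ iff $\fb(k)<\fz(k)+\tau(k)$. In this case the spectrum below $\fz(k)$ is one simple eigenvalue $\E(k)$, with eigenvector
\[
(\psi_k,-1),\qquad\psi_k\doteq\hv(k)(A_{1,1}(k)-\E(k))^{-1}\fd_k.
\]
The set $\mathcal P$ is open. On it, $\E$ is continuous, and it is $C^m$, smooth or real analytic wherever $\hv$ is.

\item[iii.)] Spectral gap: One has $\mathcal P=\T^2$ iff $\hv(0)\fd_0\neq0$ and $h_b<h_c$, and then $\min_k(\fz(k)-\E(k))>0$. If $\hv(0)\fd_0\neq0$, then $h_c>1/2$. The gap is positive uniformly in $k$ and $\U<\infty$ iff this criterion holds at $\U=\infty$.

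\item[iv.)] Localization: For $k\in\mathcal P$ let
\[
\mathcal K_k\doteq\{\xi\in\R^2:2c_1(\cosh\xi_1-1)+2c_2(\cosh\xi_2-1)\leq\fz(k)-\E(k)\}.
\]
Then, for all $\xi\in\mathcal K_k$ and $x\in\Lambda$,
\[
|\psi_k(x)|\leq\frac{|\hv(k)|}{\fz(k)-\E(k)}\,e^{-\xi\cdot x}\sum_{x'}e^{\xi\cdot x'}|\fd_k(x')|.
\]

\item[v.)] Generic fibers: Assume (F). For almost every $k$ with $\hv(k)\neq0$, the operator $A(k)$ has no eigenvalue in $\sigma_{\rm ess}(A(k))\setminus\Theta_k$. If such a $k$ lies in $\mathcal P$, then $e^{\xi\cdot x}\psi_k(x)$ is bounded if and only if $\xi\in\mathcal K_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Sections \ref{bottom}--\ref{generic}.
\end{proof}

For a small gap $g$, the decay rate in (iv) is at least of order $\sqrt g$. The Combes--Thomas argument of \cite{BPR} gives order $g$.

\begin{remark}
``Almost every'' cannot be dropped in (v). Take $\U<\infty$, $\lambda<0$, $\fp_2=0$ and $\fp_1=(A_{1,1}(0)-\lambda)\delta_0$, and choose $\hv(0)$ so that $\E(0)=\lambda$. Then $\psi_0$ is a multiple of $\delta_0$.
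\end{remark}

\subsection{Dispersion Relation of Dressed Pairs}

\begin{theorem}[Absence of flat bands]\label{thm2}\mbox{}
\begin{enumerate}
\item[i.)] Assume (F), and let $\upsilon\neq0$ be finitely supported. Then $H$ has purely absolutely continuous spectrum.
\item[ii.)] If in addition $\mathcal P=\T^2$, then the mass tensor $(\operatorname{Hess}\E(k))^{-1}$ exists for almost every $k$.
\item[iii.)] Let $\fp_1,\fp_2$ be any profiles with $\fd_k\neq0$ for all $k$, and let $\lambda<0$. There is an exponentially decaying $\upsilon$ for which $\E\equiv\lambda$. In particular, $\lambda$ is then an eigenvalue of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{flat}.
\end{proof}

Thus both alternatives of \cite[Theorem 3.9 (iii)]{BPR} occur. Contrary to a remark made there in the discussion of the bound pair channel, analyticity of $\hv$ alone does not make multiplication by $\E$ absolutely continuous.

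\subsection{Quantum Scattering}

Let $H_0\doteq\int^\oplus T_k\,dk/(2\pi)^2$ act on $L^2(\T^2,\ell^2(\Z^2))$. It describes two free fermions. Let $J$ act in each fiber by $\psi\mapsto(\psi|_\Lambda,0)$.

\begin{theorem}[Asymptotic completeness]\label{thm3}\mbox{}
\begin{enumerate}
\item[i.)] Unbound channel: The strong limits $W^\pm\doteq\lim_{t\to\pm\infty}e^{itH}Je^{-itH_0}$ exist and are isometries. Both have the range $\int^\oplus\mathcal H_{\rm ac}(A(k))\,dk/(2\pi)^2$. In particular, $(W^+)^*W^-$ is unitary.
\item[ii.)] Bound channels: There are countably many measurable sets $\mathcal P_n\subseteq\T^2$, with measurable eigenvalues $\E_n(k)$ and unit eigenvectors $\Psi_n(k)$ of $A(k)$ for $k\in\mathcal P_n$, such that the isometries $\mathfrak P_n\varphi\doteq\varphi\Psi_n$ from $L^2(\mathcal P_n)$ to $\mathfrak H$ satisfy
\[
e^{-itH}\mathfrak P_n=\mathfrak P_ne^{-it\E_n},\qquad\mathfrak H=\ran W^\pm\oplus\bigoplus_n\ran\mathfrak P_n.
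\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{scatt}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.11]{BPR} the range of $W^\pm$ is stated to be the purely fermionic subspace. That subspace is not $H$-invariant unless the exchange term vanishes, so the formula has to be replaced by (i). Also, the band $\E$ does not in general exhaust the bound channels. If $V\neq0$, then $\max\sigma(A(k))\geq4+\max V$ at $k=(\pi,\pi)$, so all nearby fibers have an eigenvalue above their essential spectrum.
\end{remark}

\section{Technical Results}\label{tech}

\subsection{The Free Green Function}\label{green}

In this subsection and the next, no rotation invariance is used. We fix $(c_1,c_2)\neq0$ and order the coordinates so that $c_1\geq c_2\geq0$. With $\mu\doteq4-\lambda$ we have $T_k-\lambda=\mu-K$. Call $\mu\in\R$ \emph{regular} if $|\mu|<2(c_1+c_2)$ and $|\mu|\neq2(c_1-c_2)$. The gradient of the symbol of $K$ then has no zero on the Fermi curve
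\[
\mathcal F_\mu\doteq\{q\in\T^2:2c_1\cos q_1+2c_2\cos q_2=\mu\}.
\]
For $\zeta\notin\sigma(K)$, the operator $(\zeta-K)^{-1}$ is convolution with
\begin{equation}\label{G}
G_\zeta(x)=\frac1{4\pi c_1}\int_{-\pi}^{\pi}\frac{e^{-\kappa|x_1|+iyx_2}}{\sinh\kappa}\,dy,\qquad\cosh\kappa=\frac{\zeta-2c_2\cos y}{2c_1},\quad\re\kappa>0.
\end{equation}

\begin{lemma}[Boundary values]\label{lap}
Let $\mu$ be regular.
\begin{enumerate}
\item[i.)] $G_\zeta(x)$ is bounded uniformly in $x$ and in non-real $\zeta$ near $\mu$. For each $x$ it extends continuously to the real axis from either side.
\item[ii.)] If $f\in\ell^1$ and $\im\langle f,G_{\mu\pm i0}*f\rangle=0$, then $\hat f=0$ on $\mathcal F_\mu$.
\item[iii.)] If $\psi\in\ell^2$ and $f\doteq(\mu-K)\psi\in\ell^1$, then $\hat f=0$ on $\mathcal F_\mu$ and $\psi=G_{\mu\pm i0}*f$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\zeta=\mu$, the function $y\mapsto\cosh^2\kappa-1$ has only simple zeros. Hence $1/\sinh\kappa$ stays bounded in $L^{3/2}(dy)$ for $\zeta$ near $\mu$, and (i) follows by uniform integrability. Since $\hat f$ is continuous, the coarea formula shows that the imaginary part in (ii) is, up to sign, the integral of $|\hat f|^2$ over $\mathcal F_\mu$ against a positive density.

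In (iii), $\hat\psi$ is $\hat f$ divided by the symbol of $\mu-K$. This is square integrable only if $\hat f=0$ on $\mathcal F_\mu$. Finally, $(\mu\pm i\eta-K)^{-1}(\mu-K)\psi\to\psi$ as $\eta\downarrow0$, because $K$ has no eigenvalues.
\end{proof}

\subsection{A Rellich-Type Theorem for Summable Potentials}

\begin{proposition}[Rellich-type theorem]\label{rellich}
Let $W\in\ell^1(\Z^2)$ be real, let $f_0$ decay exponentially, and let $\psi\in\ell^\infty(\Z^2)$ solve
\[
(\mu-K)\psi=f\doteq f_0+W\psi.
\]
\begin{enumerate}
\item[i.)] Suppose that $\mu$ is regular, $\hat f=0$ on $\mathcal F_\mu$ and $\psi=G_{\mu\pm i0}*f$. Then $\psi$ decays exponentially. If $f_0$ is finitely supported, so is $\psi$.
\item[ii.)] Suppose that $c_2>0$, $\mu>2(c_1+c_2)$ and $f_0$ is finitely supported. If $\sum_xe^{|\xi\cdot x|}|\psi(x)|<\infty$ for all $\xi$ in a non-empty open arc of the curve $2c_1\cosh\xi_1+2c_2\cosh\xi_2=\mu$, then $\psi$ is finitely supported.
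\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1: Reductions.} In (i), $G_{\mu\pm i0}*f=(\re G_{\mu\pm i0})*f$ and $\mathcal F_\mu=-\mathcal F_\mu$. So in both parts we can treat real and imaginary parts separately and assume that $\psi$ and $f_0$ are real. Multiplying by $(-1)^{x_1+x_2}$ if necessary, we assume $\mu\geq0$. We then multiply by $(-1)^{x_2}$ and divide the equation by $c_1$. Formula (\ref{G}) now holds without the factor $1/c_1$ and with
\[
\cosh\kappa(y)=s(y)\doteq m+r\cos y,\qquad m\doteq\frac{\mu}{2c_1}\geq0,\quad r\doteq\frac{c_2}{c_1}\in[0,1].
\]
We write $G$ for the resulting kernel. There are three cases, the first two for (i) and the last for (ii):
\[
\text{(A) }m+r<1,\qquad\text{(B) }|m-r|<1<m+r,\qquad\text{(C) }m-r>1.
\]
For complex $y=y_1+iy_2$ we take $\re\kappa(y)\geq0$. The function $\sinh^2\kappa=s^2-1$ has only simple zeros, and it is constant or tends to infinity as $|y_2|\to\infty$. Hence
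\[
C_0\doteq\sup_{y_2\in\R}\frac1{2\pi}\int_{-\pi}^\pi\frac{dy_1}{|\sinh\kappa(y_1+iy_2)|}<\infty.
\]
Moving finitely many values of $W\psi$ into $f_0$, we arrange that $C_0\|W\|_1\leq1/2$.

Suppose that a kernel $\Gamma$ satisfies $|\Gamma(x)|\leq C_0e^{-\xi\cdot x}$ and that $e^{\xi\cdot x}f_0\in\ell^1$. By contraction, $\phi=\Gamma*(f_0+W\phi)$ has exactly one solution with $e^{\xi\cdot x}\phi$ bounded. It is the Neumann series
\[
N[\Gamma]\doteq\sum_{j\geq0}(\Gamma W)^j\,\Gamma f_0,
\]
where $\Gamma$ acts by convolution. This series does not depend on $\xi$. In particular, $\psi=N[\Gamma]$ whenever $|\Gamma|\leq C_0$ and $\psi=\Gamma*f$.

Define
\[
e_y(x)\doteq e^{-\kappa(y)x_1+iyx_2},\qquad\Gamma_0(x)\doteq-\frac{\mathbf 1[x_1<0]}{2\pi}\int_{-\pi}^\pi\frac{\sinh(\kappa|x_1|)}{\sinh\kappa}\,e^{iyx_2}\,dy.
\]
The last integrand is entire and periodic, so the contour can be moved to any horizontal line. We have
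\begin{equation}\label{split}
\frac{e^{-\kappa|x_1|}}{2\sinh\kappa}=-\mathbf 1[x_1<0]\frac{\sinh(\kappa|x_1|)}{\sinh\kappa}+\frac{e^{-\kappa x_1}}{2\sinh\kappa}.
\end{equation}
For real $y$ with $|s(y)|<1$, and for either choice of $\kappa(y)$, the function $e_y$ is a plane wave with momentum on the Fermi curve. In part (i) it follows that $e_y*f=0$.

It suffices to prove two claims:
\begin{enumerate}
\item[(a)] in part (i), $|\psi(x)|\leq Ce^{-\delta x_1-\delta'|x_2|}$ for some $\delta,\delta'>0$;
\item[(b)] if $f_0$ is finitely supported, then $\psi=N[\Gamma_0]$.
\end{enumerate}
Indeed, the hypotheses are invariant under $x\mapsto-x$, so (a) gives exponential decay. Claim (b) shows that $\psi$ vanishes for large $x_1$, hence for large $|x_1|$. The equation on the column $x_1=j+1$ expresses $\psi(j,\cdot)$ through $f_0$ and the two columns to its right. By descending induction, every column of $\psi$ is finitely supported.\medskip

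\noindent\underline{Step 2: Case (A).} Here $|s|<1$ on $\R$, so (\ref{split}) gives $\psi=\Gamma_0*f$. Moving the contour gives $|\Gamma_0(x)|\leq C_0e^{-\delta x_1-y_2x_2}$ whenever $\delta\geq\max_{y_1}\re\kappa(y_1+iy_2)$. This maximum vanishes at $y_2=0$ and is continuous in $y_2$. Thus $\psi=N[\Gamma_0]$. Small $\delta>0$ and small $y_2$ of either sign then give (a).\medskip

\noindent\underline{Step 3: Faddeev kernels in cases (B) and (C).} Let
\[
\Omega\doteq\{y:0<y_1<\pi,\ s(y)\notin[-1,1]\}.
\]
In case (C) this is the whole strip. In case (B) it is the strip minus the slit $[y_*,\pi)$, where $s(y_*)=1$. We use the principal branch of $\kappa$, which is holomorphic where $|y_1|<\pi$ and $s\notin[-1,1]$. It satisfies $\kappa(-\bar y)=\overline{\kappa(y)}$.

We claim that $\re\kappa(y_1+iy_2)$ is non-increasing in $|y_1|\leq\pi$. On $\Omega$, its $y_1$-derivative is $-r\re(\sin y/\sinh\kappa)$. If this vanishes, then $\sin^2y=-\varrho\sinh^2\kappa$ for some $\varrho>0$. So $\cos y$ is a root of the real polynomial
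\[
1-X^2+\varrho\big((m+rX)^2-1\big).
\]
This polynomial is positive at $X=1$ and negative at $X=\min\{-1,-m/r\}$. Its degree is at most two, so all its roots are real. Hence $y$ is real, but then $\sin^2y$ and $\sinh^2\kappa$ are both positive, a contradiction. The derivative therefore has one sign on the connected set $\Omega$, and it is negative for small real $y$. Since $\re\kappa$ is continuous and vanishes on the slit, the claim follows.

For $y\in\Omega$ define, integrating along the horizontal segment,
\[
\Gamma_y\doteq\Gamma_0+\frac1{4\pi}\int_{-\bar y}^{y}\frac{e_{y'}}{\sinh\kappa(y')}\,dy'.
\]
This kernel is real, and
\begin{equation}\label{fad}
|\Gamma_y|\leq C_0|e_y|,\qquad\partial_{\bar y}\Gamma_y=\overline{\gamma(y)e_y},\qquad\text{where }\gamma\doteq\frac1{4\pi\sinh\kappa}.
\end{equation}
The derivative comes from the lower endpoint. For the bound, move the contour of $\Gamma_0$ to height $y_2$. Where $|y_1'|<y_1$, the two integrands combine into the left-hand side of (\ref{split}), and $\re\kappa(y')\geq\re\kappa(y)$. Where $|y_1'|>y_1$, only the integrand of $\Gamma_0$ is present, and $\re\kappa(y')\leq\re\kappa(y)$. In both regions the integrand is at most $|e_y(x)|/|\sinh\kappa(y')|$ in modulus.

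If $f_0$ is finitely supported, let $\Omega'\doteq\Omega$. Otherwise we are in case (B), and we let $\Omega'$ be the intersection of $\Omega$ with a disc around $y_*$, so small that $|f_0/e_y|$ has a summable majorant there. In both situations $\Omega'$ is connected. For $y\in\Omega'$ put
\[
\psi_y\doteq N[\Gamma_y],\qquad F(y)\doteq\sum_x\frac{f_0(x)+W(x)\psi_y(x)}{e_y(x)}.
\]
The kernels $\Gamma_y/e_y$ are uniformly bounded and pointwise continuous in $y$. By dominated convergence, $\psi_y(x)$ and $F(y)$ are continuous. They are also continuous up to the boundary segments used next, and up to $y=0$ if $\Omega'=\Omega$.

There is an open boundary segment $\Sigma$ of $\Omega'$ on which
\begin{equation}\label{bdry}
\psi_y=\psi\qquad\text{and}\qquad F(y)=0.
\end{equation}
In case (B), take a piece of the upper side of $(y_*,\pi)$. There $|e_y|=1$, and (\ref{split}) shows that $\Gamma_y-G$ is a superposition of plane waves from the Fermi curve. Thus $\psi=\Gamma_y*f$, so $\psi_y=\psi$. Moreover, $F(y)$ is a value of $\hat f$ on that curve.

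In case (C), take $y=\pi+iy_2$ with $m-r\cosh y_2>1$. Moving the contour in (\ref{G}) gives $\Gamma_y=G$. Since $|G|\leq C_0$ and $\psi=G*f$, we again get $\psi_y=\psi$. In the original variables, $F(y)$ is a multiple of $\sum_xe^{\xi\cdot x}f(x)$ with $\xi=(\kappa(y),y_2)$, and $\xi$ runs through the half $\xi_1>0$ of the curve in (ii). After shrinking the given arc and possibly replacing $\xi$ by $-\xi$, it lies in this half. On it,
\[
\sum_xe^{\xi\cdot x}f(x)=(\mu-2c_1\cosh\xi_1-2c_2\cosh\xi_2)\sum_xe^{\xi\cdot x}\psi(x)=0.
\]

\noindent\underline{Step 4: The $\bar\partial$-equation.} Let $\phi_y$ be the solution of $\phi_y=e_y+\Gamma_y*(W\phi_y)$ with $|\phi_y|\leq2|e_y|$. Suppose first that $W$ and $f_0$ are finitely supported. Then $\psi_y$ is determined by a finite invertible linear system with smooth coefficients. Differentiate $\psi_y=\Gamma_y*(f_0+W\psi_y)$, using (\ref{fad}) and the fact that $\psi_y$ is real. This gives
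\[
\partial_{\bar y}\psi_y=\overline{\gamma Fe_y}+\Gamma_y*(W\partial_{\bar y}\psi_y).
\]
Since $1/e_y$ is holomorphic, we obtain
\begin{equation}\label{dbar}
\partial_{\bar y}\psi_y=\overline{\gamma F\phi_y},\qquad\partial_{\bar y}F=\theta\,\overline F,\qquad\text{where }\theta\doteq\bar\gamma\sum_x\frac{W(x)\overline{\phi_y(x)}}{e_y(x)}.
\end{equation}
For general $W$ and $f_0$, truncate them to finite sets. The Neumann series converge locally uniformly in $y$ as the truncation is removed, so (\ref{dbar}) holds in the sense of distributions. Also $|\theta|\leq2\|W\|_1|\gamma|$, which is locally bounded on $\Omega'\cup\Sigma$.

Apply Theorem \ref{vekua} on a small half-disc based on $\Sigma$. It gives $F=e^wF_0$ with $F_0$ holomorphic. By (\ref{bdry}), $F_0$ vanishes continuously on the diameter, so $F_0=0$ by Schwarz reflection. The same theorem and connectedness then give $F=0$ on $\Omega'$. By (\ref{dbar}), the real function $y\mapsto\psi_y(x)$ is holomorphic, hence constant. By (\ref{bdry}), $\psi_y=\psi$ on $\Omega'$.

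Thus $|\psi|\leq C_y|e_y|$ for all $y\in\Omega'$. Using a non-real $y$ and $\bar y$ gives (a). If $f_0$ is finitely supported, letting $y\to0$ gives (b).
\end{proof}

In particular, for $f_0=0$, Lemma \ref{lap} (iii) and Proposition \ref{rellich} show that $K+W$ has no regular eigenvalue, for any real $W\in\ell^1(\Z^2)$.

\subsection{Bottom of the Spectrum}\label{bottom}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)--(iv)]
(ii) By the Schur complement formula, $\lambda<\fz(k)$ lies in $\sigma(A(k))$ iff
\begin{equation}\label{char}
\hv(k)^2\fT(k,\lambda)+\lambda-\fb(k)=0.
\end{equation}
The eigenspace is then spanned by the stated vector. The left-hand side has $\lambda$-derivative at least $1$ and increases from $-\infty$ to $\tau(k)+\fz(k)-\fb(k)$. This proves the criterion and uniqueness. The function $\min\sigma(A(k))$ is continuous, so $\mathcal P$ is open and $\E$ is continuous. As $\fT$ is real analytic, the implicit function theorem gives the higher regularity.

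(iii) Since $\fb(0)=\fz(0)=0$, we have $0\in\mathcal P$ iff $\tau(0)>0$, that is, iff $\hv(0)\fd_0\neq0$. Assume this. The function $\tau$ is lower semicontinuous, being the supremum over $\delta>0$ of the continuous functions $\hv(k)^2\fT(k,\fz(k)-\delta)$. Hence $(\fz+\tau)/\omega$ tends to infinity as $k\to0$, and the infimum defining $h_c$ is attained. By (ii), $\mathcal P=\T^2$ iff $h_b<h_c$. The gap is then uniform by compactness. Moreover $h_c>1/2$, because
\[
\fz(k)-\tfrac12\omega(k)=(1-c_1)^2+(1-c_2)^2>0\qquad\text{for }k\neq0.
\]
Finally, $\min\sigma(A(k))$ increases with $\U$ and converges to its value at $\U=\infty$. This gives the last statement.

(iv) Put $\mu=4-\E(k)>2(c_1+c_2)$. Expanding in powers of $K$ and using $V\geq0$, we find
\[
0\leq(A_{1,1}(k)-\E(k))^{-1}(x,x')\leq G_\mu(x-x').
\]
For $\xi\in\mathcal K_k$, let $w(x)\doteq G_\mu(0)e^{-\xi\cdot x}-G_\mu(x)$. Then $(\mu-K)w\geq0$ off the origin, $w(0)=0$, and $\liminf w\geq0$ at infinity. At a negative minimum we would have $(\mu-K)w<0$, so $w\geq0$. Since $G_\mu(0)\leq(\fz(k)-\E(k))^{-1}$, the bound follows.
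\end{proof}

\subsection{Absence of Singular Continuous Spectrum}\label{nosc}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
Let $\tilde A$ be $A(k)$ if $\U<\infty$. If $\U=\infty$, let it be the extension of $A(k)$ by zero to $\ell^2(\Z^2)\oplus\C$. Put $A_0\doteq T_k\oplus(-1)$. Then $\tilde A-A_0$ is $\uu\oplus0$ plus a self-adjoint operator of finite rank, whose range is spanned by exponentially decaying vectors. More precisely,
\begin{equation}\label{factor}
\tilde A-A_0=\rho M\rho,\qquad\rho\doteq(\uu+e^{-\alpha_0|\cdot|})^{1/2}\oplus1,
\end{equation}
with $M$ bounded and self-adjoint. Since $\rho$ is Hilbert--Schmidt, the difference is trace class, and Weyl's theorem gives the essential spectrum.

Every bounded solution $(\psi,\beta)$ of the eigenvalue equation for $\tilde A$ satisfies
\begin{equation}\label{eq}
(\mu-K)\psi=f\doteq f_0-\uu\psi,\qquad f_0\in\C\fd_k+\C\delta_0.
\end{equation}
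For an eigenvalue outside the essential spectrum, $G_\mu$ decays exponentially. The contraction argument in Step 1 of Proposition \ref{rellich} then shows that $\psi$ does too. For an eigenvalue in
\[
I\doteq(\fz(k),8-\fz(k))\setminus\Theta_k,
\]
exponential decay follows from Lemma \ref{lap} (iii) and Proposition \ref{rellich} (i).

It remains to exclude singular continuous spectrum in $I$, which is empty if $c_1=c_2=0$. Let $B(\zeta)\doteq\rho(A_0-\zeta)^{-1}\rho$ for $\im\zeta>0$. By Lemma \ref{lap} (i) and dominated convergence, $B$ extends continuously to $I$ in the Hilbert--Schmidt norm. Moreover,
\[
\rho(\tilde A-\zeta)^{-1}\rho=B(\zeta)(1+MB(\zeta))^{-1}.
\]
Let $\mathcal N$ be the set of $\lambda\in I$ at which $1+MB(\lambda+i0)$ is not invertible. It is closed in $I$. Since $\rho$ has dense range, the spectrum in $I\setminus\mathcal N$ is purely absolutely continuous \cite[Theorem XIII.19]{RS}.

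Let $\lambda\in\mathcal N$ and $B\doteq B(\lambda+i0)$. By compactness, there is $\varphi\neq0$ with $\varphi=-MB\varphi$. Put $(\psi,\beta)\doteq(A_0-\lambda-i0)^{-1}\rho\varphi$. This is a bounded non-zero solution of the eigenvalue equation. In (\ref{eq}), $f$ is the first component of $\rho\varphi$, and $\psi=G_{\mu-i0}*f$. The number $\langle B\varphi,\varphi\rangle=-\langle B\varphi,MB\varphi\rangle$ is real, so $\hat f=0$ on $\mathcal F_\mu$ by Lemma \ref{lap} (ii). Proposition \ref{rellich} (i) now gives $\psi\in\ell^2$. So $\mathcal N$ consists of eigenvalues and is countable. A continuous measure gives no mass to $\mathcal N\cup\Theta_k$, which finishes the proof.
\end{proof}

\subsection{Generic Fibers}\label{generic}

\begin{lemma}[No finitely supported solutions]\label{finite}
Assume (F). For almost every $k$ the following holds. If $\lambda\in\R$, $\gamma\in\C$ and a finitely supported $\psi$ satisfy $(A_{1,1}(k)-\lambda)\psi=\gamma\fd_k$, then $\psi=0$ and $\gamma=0$.
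\end{lemma}

\begin{proof}
Let $c_1c_2\neq0$, and let $N$ be the maximum of $|x_1|+|x_2|$ over the supports of $\fp_1$ and $\fp_2$. Suppose that $l\geq0$ and that $\psi$ vanishes for $x_1+x_2>l$. The equation on the line $x_1+x_2=l+1$, which avoids the origin, reads
\begin{equation}\label{line}
-(c_1w+c_2)\sum_j\psi(j,l-j)w^j=\gamma\sum_j\fd_k(j,l+1-j)w^j
\end{equation}
as an identity of Laurent polynomials in $w$.

If $\gamma=0$ or $N=0$, descending induction gives $\psi=0$ for $x_1+x_2\geq0$. Likewise $\psi=0$ for $x_1+x_2\leq0$. Then $\gamma\fd_k=0$, and $\gamma=0$ by (F).

If $N\geq1$, the same induction gives $\psi=0$ for $x_1+x_2\geq N$. Taking $l=N-1$ and $w=-c_2/c_1$ in (\ref{line}) gives $\gamma D(k)=0$, where
\[
D(k)\doteq\sum_{j=0}^N\fd_k(j,N-j)(-c_2)^jc_1^{N-j}.
\]
It suffices to show that this Laurent polynomial in $\alpha=e^{ik_1/2}$ and $\beta=e^{ik_2/2}$ is non-zero. By rotation invariance, $\fp_1$ and $\fp_2$ do not both vanish on the line $x_1+x_2=N$. If $\fp_i$ does not vanish there, let $j_i$ be the least $j$ with $\fp_i(j,N-j)\neq0$. The terms of lowest order in $\alpha$ coming from $\fp_1$ and $\fp_2$ are non-zero multiples of
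\[
\alpha^{2j_1-N}\beta^{N-j_1}c_2^{j_1}\qquad\text{and}\qquad\alpha^{j_2-N}c_2^{j_2}.
\]
They can cancel only if $2j_1=j_2$ and $N=j_1=j_2$, which forces $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (v)]
Take $k$ as in Lemma \ref{finite}, with $c_1c_2\hv(k)\neq0$. Let $(\psi,\beta)$ be an eigenvector with eigenvalue in $I$. By (\ref{eq}), Lemma \ref{lap} (iii) and Proposition \ref{rellich} (i), $\psi$ is finitely supported. Lemma \ref{finite} with $\gamma=-\beta\hv(k)$ gives $(\psi,\beta)=0$, a contradiction.

Let now $k\in\mathcal P$. By (iv), $e^{\xi\cdot x}\psi_k$ is bounded for $\xi\in\mathcal K_k$. Suppose that it is also bounded for some $\xi\notin\mathcal K_k$. We have $\psi_k(-x)=\overline{\psi_k(x)}$, since $\fd_k$ has this symmetry and $A_{1,1}(k)$ is real and even. So $e^{|\xi'\cdot x|}\psi_k$ is bounded for $\xi'$ in the convex hull of $\mathcal K_k\cup\{\xi\}$, and it is summable for $\xi'$ in the interior of this hull. That interior contains an open arc of $\partial\mathcal K_k$. By Proposition \ref{rellich} (ii), $\psi_k$ is finitely supported. This contradicts Lemma \ref{finite} with $\gamma=\hv(k)$.
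\end{proof}

\subsection{Scattering Channels}\label{scatt}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(c_1,c_2)\neq0$, so that $\mathcal H_{\rm ac}(A_0)=\ell^2(\Z^2)\oplus\{0\}$. By (\ref{factor}) and Theorem \ref{kato}, the wave operators of $(\tilde A,A_0)$ exist and map this space isometrically onto $\mathcal H_{\rm ac}(\tilde A)=\mathcal H_{\rm ac}(A(k))$. If $\U=\infty$, the projection onto $\mathcal H$ commutes with $\tilde A$ and fixes this range. So in all cases these operators are the strong limits of $e^{itA(k)}Je^{-itT_k}$. By dominated convergence, $W^\pm$ exist and are their direct integrals. This proves (i).

By Theorem \ref{thm1} (i), the orthogonal complement of $\mathcal H_{\rm ac}(A(k))$ is the closed span of the eigenvectors of $A(k)$. Theorem \ref{enum} provides a measurable orthonormal basis $(\Psi_n(k))$ of eigenvectors for it. Expanding in this basis gives (ii).
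\end{proof}

\subsection{Absence of Flat Bands}\label{flat}

Assume (F). For $a>0$ with $a\neq1$, let $K_a$ be the operator $K$ with $(c_1,c_2)=(1,a)$. The energy $0$ is regular for $K_a$, and we put $g\doteq G_{0+i0}$.

Let $n$ be the maximum of $|x_1|+|x_2|$ on the support of $\fp_1$, with $n\doteq0$ if $\fp_1=0$. Define
\[
\phi(x)\doteq\begin{cases}a^{x_2}\fp_1(x)\mathbf 1[x_1+x_2=n]&\text{if }n\geq1,\\ \fp_1(x)+\fp_2(x)&\text{if }n=0.\end{cases}
\]
Let $\chi\doteq1$ if $\U=\infty$ and $\chi\doteq0$ otherwise. The following quantity will be the leading coefficient of $\fT$ at complex infinity:
\[
Q(a)\doteq\sum_{x,x'}\phi(x)\phi(x')\Big(g(x+x')-\chi\frac{g(x)g(x')}{g(0)}\Big).
\]

\begin{lemma}[Non-vanishing of the leading coefficient]\label{Q}
One has $g(0)\neq0$. The function $Q$ is continuous on $(0,1)\cup(1,\infty)$ and does not vanish identically.
\end{lemma}

\begin{proof}
In the Fourier integral for $g$, substitute $q_2=q_1+\varphi$. With $h\doteq1+ae^{i\varphi}$, the symbol of $K_a$ becomes $2|h|\cos(q_1+\arg h)$. Integrating over $q_1$ gives, for $N=x_1+x_2\geq0$,
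\begin{equation}\label{g}
g(x)=\frac{(-i)^{N+1}}2\int_{-\pi}^\pi e^{i\varphi x_2}Z^N\,d\sigma,\qquad Z\doteq\frac{\bar h}{|h|},\quad d\sigma\doteq\frac{d\varphi}{2\pi|h|}.
\end{equation}
As $g$ is even, this proves continuity and $g(0)\neq0$. Assume that $Q\equiv0$.\medskip

\noindent\underline{Case 1: $n=0$.} Here $\phi$ is real, even and supported in $(2\Z)^2$. For $x$ in this sublattice, the principal-value part of $g(x)$ vanishes, by the substitution $q\mapsto q+(\pi,\pi)$. So $g(x)=-i\int e^{iq\cdot x}d\nu_a(q)$, where $\nu_a$ has a positive density on the curve $\cos q_1+a\cos q_2=0$. Therefore
\[
iQ(a)=\int\hat\phi^2\,d\nu_a-\chi\Big(\int\hat\phi\,d\nu_a\Big)^2\Big/\int d\nu_a.
\]
The real function $\hat\phi$ thus vanishes on each curve if $\chi=0$, and is constant on each curve if $\chi=1$. These curves all contain $(\pi/2,\pi/2)$, and their union has non-empty interior. Hence $\phi=0$ on $\Lambda$, contrary to (F).\medskip

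\noindent\underline{Case 2: $n\geq1$.} Put
\[
\Phi(w)=\sum_{j=0}^n\Phi_jw^j\doteq\sum_{j=0}^n\fp_1(n-j,j)w^j,\qquad Y\doteq\Phi(ae^{i\varphi})Z^n,\qquad I_l\doteq\int Y^l\,d\sigma.
\]
By rotation invariance, $\Phi\neq0$ and $\Phi_0=\Phi_n$. By (\ref{g}), the equation $Q=0$ means
\begin{equation}\label{var}
I_0I_2=\chi I_1^2.
\end{equation}
For $a<1$ we have $Z^{ln}/|h|=\bar h^{(ln-1)/2}h^{-(ln+1)/2}$. Writing $[w^j]$ for the $j$-th Taylor coefficient, we get
\begin{equation}\label{series}
I_l=\sum_{j\geq0}\binom{(ln-1)/2}{j}a^{2j}\,[w^j]\big\{\Phi(w)^l(1+w)^{-(ln+1)/2}\big\}.
\end{equation}
Let $\Phi_j$ be the first non-zero coefficient. The terms of order $a^{4j}$ in (\ref{var}) give
\[
\binom{n-1/2}{2j}=\chi\binom{(n-1)/2}{j}^2.
\]
Multiplied by $4^j(2j)!$, the left-hand side is an odd integer, while the right-hand side is an integer multiple of $\chi\binom{2j}{j}$. Hence $\chi=1$ and $j=0$. This settles the case $\U<\infty$.

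Let $\U=\infty$ and $\Phi_0\neq0$. Put $\Phi^*(w)\doteq w^n\Phi(1/w)$. The substitution $\varphi\mapsto-\varphi$ gives $I_l[\Phi](a)=a^{ln-1}I_l[\Phi^*](1/a)$. So (\ref{var}) for $a>1$ says that $\Phi^*$ also satisfies (\ref{var}) for $a<1$. By (\ref{series}), for $j\geq1$ the coefficient of $a^{2j}$ in $I_0I_2-I_1^2$ equals
\[
2\Phi_0\Phi_j\Big[\binom{n-1/2}{j}-\binom{(n-1)/2}{j}\Big]
\]
plus a polynomial in $\Phi_0,\dots,\Phi_{j-1}$. The bracket is positive for $1\leq j\leq n/2$. Thus $\Phi_0$ determines $\Phi_j$ for $j\leq n/2$. Since $\Phi_0^*=\Phi_0$, we conclude that $\Phi=\Phi^*$.

We finish by letting $a\uparrow1$. The limit $Y_1(\varphi)=\Phi(e^{i\varphi})e^{-in\varphi/2}$ of $Y$ on $(-\pi,\pi)$ is now real and non-constant. Let $\gamma\doteq\Phi(-1)$, which vanishes for odd $n$, and let $\varepsilon\doteq\cos(n\pi/2)$. Subtracting a constant from $Y$ does not change $I_2-I_1^2/I_0$. We therefore use
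\[
\tilde Y\doteq Y-\varepsilon\gamma=(\Phi(ae^{i\varphi})-\gamma)Z^n+\gamma(Z^n-\varepsilon).
\]
The first term is $O(|h|)$. The second is $O(|Z^2+1|)=O(\re h/|h|)$. Since $2\re h=|h|^2+1-a^2$, this gives
\begin{equation}\label{dom}
|\tilde Y|\leq C,\qquad|\tilde Y|\,d\sigma\leq C\Big(1+\frac{1-a^2}{|h|^2}\Big)d\varphi.
\end{equation}
Hence $\int\tilde Y\,d\sigma$ stays bounded, while $I_0\to\infty$. So (\ref{var}) forces $\int\tilde Y^2d\sigma\to0$.

Split the circle at distance $(1-a)^{1/2}$ from $\varphi=\pi$. On the outer part, the bracket in (\ref{dom}) is bounded. On the inner part, put $\varphi=\pi+(1-a)\tan\vartheta$. Then $Z\to e^{i\vartheta}$ and $d\sigma\to d\vartheta/(2\pi\cos\vartheta)$, and the measure in (\ref{dom}) is at most $C\,d\vartheta$. By dominated convergence,
\[
\lim_{a\uparrow1}\int\tilde Y^2d\sigma=\int_{-\pi}^\pi\frac{(Y_1-\varepsilon\gamma)^2}{4\pi\cos(\varphi/2)}\,d\varphi+\frac{\gamma^2}{2\pi}\int_{-\pi/2}^{\pi/2}\frac{(e^{in\vartheta}-\varepsilon)^2}{\cos\vartheta}\,d\vartheta,
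\]
where the last term is absent for odd $n$. The first integral is strictly positive. For even $n$, use
\[
\int_0^\pi\frac{1-\cos2j\vartheta}{\sin\vartheta}\,d\vartheta=4L_j,\qquad L_j\doteq1+\frac13+\dots+\frac1{2j-1}.
\]
It shows that the last term equals $\frac2\pi\gamma^2(2L_{n/2}-L_n)\geq0$. The limit is thus positive, a contradiction.
\end{proof}

\begin{proposition}[No constant eigenvalue]\label{noflat}
Assume (F), and let $\upsilon\neq0$ be finitely supported. No $\lambda\in\R$ is a discrete eigenvalue of $A(k)$ for all $k$ in a non-empty open set.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is such a number. Then $\mu=4-\lambda\neq0$. The open subset $\{k:2(|c_1|+|c_2|)<|\mu|\}$ of the torus is connected, being star-shaped about $(\pi,\pi)$ in $[0,2\pi]^2$. In this set, the condition $\lambda\in\sigma(A(k))$ is locally the vanishing of a real analytic determinant. It therefore holds throughout the set.

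Fix $a>0$ with $a\neq1$, and restrict to the curve $(c_1,c_2)=(t,at)$ given by
\[
e^{ik_1/2}=\alpha(t),\qquad e^{ik_2/2}=\alpha(at),\qquad\alpha(t)\doteq t+i\sqrt{1-t^2}.
\]
For real $k$ we have $\overline{\fd_k(x)}=\fd_k(-x)$. Using the right-hand side in (\ref{fiber}), the operator $A(k(t))$ extends holomorphically to the union of the upper half-plane and a small disc around $0$. Below, $K_a$ is compressed to $\ell^2(\Lambda)$. On this domain $\mu-tK_a$ is invertible, so $A(k(t))-\lambda$ is a compact perturbation of an invertible holomorphic family. It is not invertible for small $t>0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is invertible nowhere.

Let $t\to i\infty$ along the imaginary axis. Then $\zeta\doteq\mu/t\to0$ from one half-plane, and $(\zeta-K_a)^{-1}$ has the kernel
\[
G_\zeta(x-x')-\chi\frac{G_\zeta(x)G_\zeta(x')}{G_\zeta(0)}.
\]
By Lemmas \ref{lap} and \ref{Q}, this kernel is uniformly bounded. It converges to the same expression with $g$ or $\bar g$ in place of $G_\zeta$. Since $V\in\ell^1$, the operator $t^{-1}V^{1/2}(\zeta-K_a)^{-1}V^{1/2}$ has norm $O(1/|t|)$. So $\mu+V-tK_a$ is invertible for large $|t|$, and the kernel of $t(\mu+V-tK_a)^{-1}$ has the same limit. The Schur complement of this block must vanish:
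\begin{equation}\label{schur}
\hv(k(t))^2\,\fT(t)=\fb(k(t))-\lambda,\qquad\fT(t)\doteq\sum_{x,x'}\fd_{k(t)}(-x)\,(\mu+V-tK_a)^{-1}(x,x')\,\fd_{k(t)}(x').
\end{equation}
On the positive imaginary axis, $\alpha(t)=t(1+\sqrt{1-t^{-2}})$. Hence $(2t)^{-n}\fd_{k(t)}\to\phi$ on $\Lambda$, and
\[
t^{1-2n}\fT(t)\longrightarrow4^nQ(a)\quad\text{or}\quad4^n\overline{Q(a)}.
\]

On the other hand, $\hv$ and $\fb$ are Laurent polynomials in $\alpha(t)^2$ and $\alpha(at)^2$. They are therefore \emph{even} meromorphic functions of $t$ at infinity. For a dense set of $a$, the function $\hv(k(t))$ is not identically zero, since $\hv$ vanishes on no open set. For these $a$, (\ref{schur}) shows that $t^{1-2n}\fT(t)$ is an \emph{odd} meromorphic function at infinity. Its finite limit must be zero. By continuity $Q\equiv0$, which contradicts Lemma \ref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
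(i) Let $\mathcal Z\subseteq\R$ be a Borel null set. The spectral projection $\mathbf 1_{\mathcal Z}(H)$ has the fibers $\mathbf 1_{\mathcal Z}(A(k))$. By Theorem \ref{thm1} (i), it suffices to show that almost no fiber has an eigenvalue in $\mathcal Z$. As $\hv\neq0$ almost everywhere, Theorem \ref{thm1} (v) leaves only thresholds and discrete eigenvalues.

Cover the pairs $(k,\lambda)$, with $\lambda$ a discrete eigenvalue, by countably many products of a ball and an interval. By means of Riesz projections, we can arrange that the eigenvalues in each product are the roots of a monic polynomial whose coefficients are real analytic in $k$. Outside a closed null subset of the ball, the number of distinct roots is maximal, and the roots are locally real analytic. By Proposition \ref{noflat}, none of them is locally constant. The thresholds are also analytic and non-constant on $(-\pi,\pi)^2$. A non-constant real analytic function on a connected open set has non-zero gradient almost everywhere, so the preimage of $\mathcal Z$ under it is null. This proves (i).

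(ii) The periodic function $\E$ is real analytic on $\R^2$, so it suffices to exclude $\det\operatorname{Hess}\E\equiv0$. In that case, by Theorem \ref{hn}, $\E$ would be affine along one fixed direction. Being bounded, it would be constant along it. By rotation invariance it would be constant, contrary to Proposition \ref{noflat}.

(iii) Define
\[
\hv(k)\doteq\sqrt{\frac{\fb(k)-\lambda}{\fT(k,\lambda)}}.
\]
This function is positive, periodic, real analytic and invariant under $90^\circ$-rotations. So $\upsilon$ is real, rotation invariant and exponentially decaying. Equation (\ref{char}) holds for every $k$, whence $\E\equiv\lambda$.
\end{proof}

\section{Appendix: Standard Results}\label{app}

\begin{theorem}[Similarity principle {\cite[Chapter III]{Ve}}]\label{vekua}
Let $F$ be continuous on a bounded domain in $\C$, and suppose that $\partial_{\bar y}F=\theta\overline F$ in the sense of distributions, with $\theta$ bounded. Then $F=e^wF_0$, where $F_0$ is holomorphic and $w$ is continuous on $\C$.
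\end{theorem}

\begin{theorem}[Kato--Rosenblum {\cite[Theorem XI.8]{RS}}]\label{kato}
Let $X,X_0$ be bounded self-adjoint operators with $X-X_0$ trace class. Then $e^{itX}e^{-itX_0}$ converges strongly on $\mathcal H_{\rm ac}(X_0)$ as $t\to\pm\infty$, and each limit maps this space isometrically onto $\mathcal H_{\rm ac}(X)$.
\end{theorem}

\begin{theorem}[Measurable enumeration \cite{GK}]\label{enum}
For a measurable family of self-adjoint operators on a separable Hilbert space, there is a countable family of measurable eigenvalues and eigenvectors, defined on measurable subsets of the parameter space, which gives an orthonormal basis of the pure point subspace at each parameter.
\end{theorem}

\begin{theorem}[Cylinder theorem \cite{HN}]\label{hn}
If $f\in C^2(\R^2)$ and $\det\operatorname{Hess}f\equiv0$, then $f$ is affine on all lines parallel to some fixed direction.
\end{theorem}

\begin{thebibliography}{99}
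\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} 2 (1975), 151--218.
\bibitem{AIM} K. Ando, H. Isozaki and H. Morioka, A remark on the absence of eigenvalues in continuous spectra for discrete Schr\"odinger operators on periodic lattices, arXiv:2411.03577.
\bibitem{BS} A. Boutet de Monvel and J. Sahbani, On the spectral properties of discrete Schr\"odinger operators: the multi-dimensional case, \emph{Rev. Math. Phys.} 11 (1999), 1061--1078.
\bibitem{BPP} J.-B. Bru, W. de Siqueira Pedra and A. Delgado de Pasquale, Isotropic bipolaron-fermion exchange theory and unconventional pairing in cuprate superconductors, \emph{Ann. Phys. (Berlin)} 531 (2019), 1700235.
\bibitem{BPR} J.-B. Bru, W. de Siqueira Pedra and A. Ramer dos Santos, Scattering and pairing by exchange interactions, arXiv:2404.15039.
\bibitem{Fa} L. D. Faddeev, Increasing solutions of the Schr\"odinger equation, \emph{Sov. Phys. Dokl.} 10 (1966), 1033--1035.
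\bibitem{FK} N. Filonov and F. Klopp, Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others, arXiv:math-ph/0402013.
\bibitem{GL} S. Ganguly and W. Liu, Sharp decay thresholds for eigenvalues of discrete Schr\"odinger operators on $\Z^2$, arXiv:2609.15908.
\bibitem{GK} A. Y. Gordon and A. S. Kechris, Measurable enumeration of eigenelements, \emph{Appl. Anal.} 71 (1999), 41--61.
\bibitem{GN} P. G. Grinevich and S. P. Novikov, Two-dimensional ``inverse scattering problem'' for negative energies and generalized-analytic functions I, \emph{Funct. Anal. Appl.} 22 (1988), 19--27.
\bibitem{HN} P. Hartman and L. Nirenberg, On spherical image maps whose Jacobians do not change sign, \emph{Amer. J. Math.} 81 (1959), 901--920.
\bibitem{IM} H. Isozaki and H. Morioka, A Rellich type theorem for discrete Schr\"odinger operators, arXiv:1208.4428.
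\bibitem{LDD} S. N. Lakaev, M. Darus and S. T. Dustov, Threshold phenomenon for a family of the generalized Friedrichs models with the perturbation of rank one, arXiv:1412.0598.
\bibitem{LMT} W. Liu, R. Matos and J. N. Treuer, Sharp decay rate for eigenfunctions of perturbed periodic Schr\"odinger operators, arXiv:2409.10387.
\bibitem{RD} T. H. Rasulov and E. B. Dilmurodov, Threshold analysis for a family of $2\times2$ operator matrices, arXiv:1912.09794.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I, III and IV, Academic Press.
\bibitem{Taira} K. Taira, Limiting absorption principle on $L^p$-spaces and scattering theory, arXiv:1904.00505.
\bibitem{Th} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, \emph{Comm. Math. Phys.} 33 (1973), 335--343.
\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.
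\end{thebibliography}

\end{document}
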